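\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{Theorem}{Theorem}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Lemma}{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\nn}{\mathfrak n}
\newcommand{\YN}{\operatorname{Y}(\gl_N)}
\newcommand{\YS}{\operatorname{Y}(\gl_N,\sigma)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bM}{\mathbf M}
\newcommand{\bs}{\mathbf s}
\newcommand{\bi}{\bar\imath}
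\newcommand{\bj}{\bar\jmath}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\half}{\tfrac12}
\newcommand{\pmax}{p^{\max}}
\newcommand{\pmin}{p^{\min}}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1.}}

\title{Composition Factors and Socles of Twisted Yangian Modules\\
Associated with Skew Young Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_N$ be the complex orthogonal or symplectic group. A skew Young
diagram and a complex number $z$ determine an irreducible module $V$ over
the Yangian of $\gl_N$. We describe the restriction of $V$ to the twisted
Yangian of $G_N$, for all diagrams and all $z$. The restriction is
multiplicity free. To every semistandard tableau we attach a
Temperley--Lieb diagram. These diagrams label the composition factors, whose
dimensions are found by counting tableaux.

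When $z$ and the skew diagram come from the branching of $G_{N+M}$ to $G_M$,
Nazarov realized the multiplicity space inside $V$ as the image of an
explicit operator. We extend this operator to all $z$ and prove that its
image is always the socle of $V$. The socle has one or two irreducible
summands, and a single tableau decides which. Two tableaux decide whether
$V$ is irreducible.

\smallskip\noindent
\textbf{Mathematics Subject Classification.} 17B10, 17B37, 20C08.

\smallskip\noindent
\textbf{Key words.} Twisted Yangians, projective functors, Temperley--Lieb
diagrams.
\end{abstract}

\setcounter{section}{-1}
\section{Brief introduction}

The main theorem of \cite{N} realizes a multiplicity space for the pair of
classical groups $G_{N+M}\supset G_M$ as a submodule of a skew Yangian
module, restricted to the twisted Yangian. The submodule is the image of an
operator given by the fusion procedure, and it is irreducible under the
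joint action of the twisted Yangian and $G_N$. There the spectral parameter
is tied to the integer $M$, and the two partitions have to label
representations of the two groups. Our aim is to remove these hypotheses,
and to describe the whole of the restricted module. The irreducibility of
the image survives outside an explicit family of exceptions. Inside this
family it fails, even for the symplectic group.

Section 1 states the results and compares them with earlier work. Section 2
describes the action of the Kazhdan--Lusztig basis on a module induced from
the sign character. Section 3 uses Howe duality and projective functors to
prove Theorem 1.4 on the composition factors. Section 4 proves Theorem 1.5
on the fusion operator and the socle. As in \cite{N}, a statement is cited
by the number of the subsection containing it.

\section{Main results}

\sub{1.1}
Let $G_N=O_N$ or $G_N=Sp_N$. In the symbols $\pm$ and $\mp$ the upper sign
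refers to $O_N$. The invariant form on $\CC^N$ has the matrix entries
$\ep_i\delta_{\bi j}$. For $O_N$ we take $\bi=i$ and $\ep_i=1$. For $Sp_N$
we take $\ep_i=(-1)^{i-1}$ and $\bi=i+\ep_i$.

We keep the conventions of \cite{N} for the Yangian $\YN$ and its matrix of
generating series $T(x)$. Thus $T_{ij}(x)$ acts on the evaluation module
$V(z)=\CC^N$ as $\delta_{ij}-E_{ji}/(x-z)$. Put
$\widetilde T_{ij}(x)=\ep_i\ep_jT_{\bj\bi}(-x)$. The map
$\sigma:T(x)\mapsto\widetilde T(x)$ is an automorphism of $\YN$, and
$X^\sigma$ denotes the pullback of a module $X$ through it. The twisted
Yangian $\YS\subset\YN$ is generated by the coefficients of
$S(x)=\widetilde T(x)T(x)$.

Fix a skew Young diagram $\lambda/\mu$ with $n$ boxes, whose column heights
$h_a=\lambda'_a-\mu'_a$ do not exceed $N$. Let $\Omega$ be a standard
tableau of this shape, with the contents $c_1,\dots,c_n$. Let $E_\Omega$ be
the corresponding operator on $(\CC^N)^{\ot n}$ from \cite[1.1]{N}. For any
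$z\in\CC$ its image is an irreducible $\YN$-submodule
\[
V^z_\Omega\subset V(c_1+z)\ot\dots\ot V(c_n+z),
\]
see \cite[1.6 and 4.2]{N}. We regard $V=V^z_\Omega$ as a module over $\YS$.

\sub{1.2}
Let $Q_{ij}$ be the operator on $(\CC^N)^{\ot n}$ which contracts the $i$th
and $j$th factors by the form and inserts the invariant tensor in their
place. With the pairs $(i,j)$ ordered lexicographically, put
\[
\Phi(z)=\prod_{1\le i<j\le n}^{\longrightarrow}
\Bigl(1-\frac{Q_{ij}}{c_i+c_j+N+2z}\Bigr)\cdot E_\Omega .
\]
This rational function is not zero, since $\Phi(\infty)=E_\Omega$. It is
divisible by $E_\Omega$ on both sides, and intertwines the $\YS$-modules
\begin{equation}\label{int}
V(c_1+z)^\sigma\ot\dots\ot V(c_n+z)^\sigma\longrightarrow
V(c_1+z)\ot\dots\ot V(c_n+z).
\end{equation}
Indeed, these properties are rational identities in $z$, and
\cite[Theorem 1.4 and Proposition 1.7]{N} give them for infinitely many
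values of $z$. Let $F^z_\Omega$ be the first non-zero coefficient of the
Laurent expansion of $\Phi$ at the point $z$. Its image $W^z_\Omega$ is a
non-zero submodule of $V$.

Suppose that $z=\frac M2\mp\frac12$, and that $\lambda$ and $\mu$ label
irreducible representations $W_\lambda$ and $W_\mu$ of $G_{N+M}$ and $G_M$.
Then $F^z_\Omega$ is the operator $F_\Omega(M)$ of \cite{N}. By
\cite[Theorem 1.8 and Corollary 1.9]{N}, its image is equivalent to
$\Hom_{G_M}(W_\mu,W_\lambda)$ and is irreducible under $\YS$ and $G_N$
together. In the symplectic case Molev \cite{M1} computed the Drinfeld
polynomials of this module.

Outside this range, Mudrov \cite{Mu} proved that $V$ is irreducible when
$2z\notin\ZZ$; his theorem also covers tensor products in general position.
Khoroshkin, Nazarov and Papi \cite{KN3,KNP} realized the irreducible
$\YS$-modules (the integrable ones, for $O_N$) by fusion operators on tensor
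products of exterior powers. Their results assume a dominance condition,
which the weights $k$ and $l$ defined below need not satisfy. We know of no
earlier description of $V$, or criterion for its irreducibility, valid for
all $z\in\frac12\ZZ$.

\sub{1.3}
Let $2z\in\ZZ$. Fix an integer $m\ge\max(\lambda_1,2)$ and define
$k,l\in\RR^m$ by
\[
k_a=z-\half+a-\mu'_a,\qquad l_a=k_a+\tfrac N2-h_a .
\]
We are in \emph{case B} if $G_N=Sp_N$ and $k\in\ZZ^m$, and in \emph{case D}
otherwise.

A \emph{path} is a sequence $p$ of points $p(0)=k,p(1),\dots,p(N)=l$ of the
cone
\[
\cK=\{q\in\RR^m: q_1<\dots<q_m\}
\]
with steps in $\{\frac12,-\frac12\}^m$. Paths correspond bijectively to the
semistandard tableaux of shape $\lambda/\mu$ with entries in
$\{1,\dots,N\}$: the number $t$ stands in column $a$ when
$p_a(t)<p_a(t-1)$. So there are $\dim V$ paths. In the coordinatewise order,
all of them lie between the two paths
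\[
\pmin_a(t)=\max\bigl(k_a-\tfrac t2,\,l_a-\tfrac{N-t}2\bigr),\qquad
\pmax_a(t)=\min\bigl(k_a+\tfrac t2,\,l_a+\tfrac{N-t}2\bigr).
\]

Arrange the numbers $|p_1(t)|,\dots,|p_m(t)|$ in non-decreasing order. We
say that $p$ has a \emph{contact of type} $i\ge1$ at time $t$ if the $i$th
and $(i+1)$th of them are equal. In case B only, a vanishing coordinate of
$p(t)$ is called a \emph{contact of type} $0$. The times $0$ and $N$ are
included.

A \emph{diagram} will mean a Temperley--Lieb diagram, that is, a
non-crossing pairing of the points of two rows. In each row the points are
numbered $1,\dots,m$ in case D and $0,1,\dots,m$ in case B. Diagrams are
multiplied by stacking them downwards and erasing closed loops. Let $e_i$ be
the usual generator, which joins $i$ to $i+1$ in each row. Call a diagram
\emph{straight} if it joins the leftmost points of the two rows.

Define $d(p)$ as the product of the generators $e_i$ over all contacts of
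$p$, in the order of time, where $i$ is the type of the contact.
Simultaneous contacts give commuting generators. Call the path $p$
\emph{exceptional} if $d(p)$ is straight and one of the following holds:
\begin{itemize}
\item $G_N=O_N$, and both $k$ and $l$ have a zero coordinate;
\item we are in case B, and $p$ has a contact of type $0$.
\end{itemize}

\sub{1.4}
Let $n_d$ be the number of paths with the diagram $d$, and let $r_d$ be the
number of exceptional paths among them.

\begin{Theorem}
Let $2z\in\ZZ$. The $\YS$-module $V$ is multiplicity free. Its composition
factors are labelled by the diagrams $d$ with $n_d>0$. If $r_d=0$, then $d$
labels one factor, of dimension $n_d$. If $r_d>0$, then $d$ labels two
factors, of dimensions $n_d-\frac12r_d$ and $\frac12r_d$.
\end{Theorem}

The labelling is constructed, and the theorem is proved, in Subsection 3.4.
For $G_N=O_N$ the group $O_N$ exchanges two factors with the same label.

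\sub{1.5}
The next theorem is our main result. Recall that the socle of a module is
its largest semisimple submodule, and the head is its largest semisimple
quotient.

\begin{Theorem}
a) For every $\lambda/\mu$ and every $z\in\CC$, the image $W^z_\Omega$ of
the operator $F^z_\Omega$ is the socle of the $\YS$-module $V$.

b) Let $2z\in\ZZ$. The socle of $V$ is the direct sum of the factors
labelled by $d(\pmax)$. The head of $V$ is the direct sum of the factors
labelled by $d(\pmin)$.

c) Let $2z\in\ZZ$. If $\pmax$ is not exceptional, then $W^z_\Omega$ is
irreducible. Otherwise it is the sum of two non-equivalent irreducible
modules. For $G_N=O_N$ it is always irreducible under $\YS$ and $O_N$
together.
\end{Theorem}

\begin{Corollary}
The $\YS$-module $V$ is irreducible if and only if either $2z\notin\ZZ$, or
else $d(\pmax)=d(\pmin)$ and $\pmax$ is not exceptional.
\end{Corollary}

The proofs are completed in Subsection 4.4.

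\sub{1.6}
The conditions of \cite{N} on $\lambda$ and $\mu$ say that $k$ and $l$
satisfy the inequality $q_1+q_2>0$ for $O_N$, or $q_1>0$ for $Sp_N$. The
coordinates of $\pmax$ are concave functions of $t$. So every point of
$\pmax$ satisfies the same inequality, and $\pmax$ has no contacts. Hence
$\Hom_{G_M}(W_\mu,W_\lambda)$ is the socle of $V$, and its dimension is the
number of paths without contacts; compare with \cite{P}. It is reducible
over $\YS$ exactly when $G_N=O_N$, $2\mu'_1=M$ and $2\lambda'_1=N+M$.

For $Sp_N$ the irreducibility statement of \cite[Corollary 1.9]{N} does not
extend to all $z$. Take $N=4$, $\lambda=(2,2,1)$, $\mu=(1)$, $z=-\frac12$
and $m=2$. Then $k=l=(-1,1)$. There are $35$ paths, and all have the
straight diagram $e_1$. Ten of them have a contact of type $0$. So
$W^z_\Omega=V$ is a direct sum of irreducible modules of dimensions $30$
and~$5$.

\sub{1.7}
The link between $\YS$ and the category $\mathcal O$ of the Howe dual Lie
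algebra is due to Khoroshkin and Nazarov \cite{KN2,KN3}. Proposition 3.2 is
a form of their theorem on parabolic induction. Descriptions of
Kazhdan--Lusztig elements of types B and D by decorated diagrams go back to
Green and Losonczy \cite{G,GL,L}; see also \cite{LS,BDFHN}. Proposition 2.3
is a version of these descriptions, and we prove it in the form we need.
Resolving the contacts of paths into a diagram is an idea from the theory of
Temperley--Lieb immanants \cite{RS}. The orders of vanishing in Subsection
4.1 follow the idea of the Jantzen filtration.

Theorems 1.4 and 1.5 have models in type A: the multiplicity one theorem of
Gurevich \cite{Gu} for a product of two ladder representations, and the
simple socle theorem of \cite{KKKO}. Related questions for classical
$p$-adic groups are studied in \cite{LT,B}. These results are not used
below. We treat one skew diagram at a time, and we do not extend the
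criterion of Corollary 1.5 to tensor products.

\section{Temperley--Lieb diagrams}

\sub{2.1}
From now on $2z\in\ZZ$ unless stated otherwise. Let $W$ be the Weyl group of
type $B_m$ or $D_m$, according to the case. For $1\le i<m$ the simple
reflection $s_i$ exchanges the coordinates $q_i$ and $q_{i+1}$ of
$q\in\RR^m$. The reflection $s_0$ has the mirror $q_1=0$ in case B, and
$q_1+q_2=0$ in case D. The closed dominant chamber $\cC$ is given by
$0\le q_1\le\dots\le q_m$ or by $|q_1|\le q_2\le\dots\le q_m$ respectively.

Let $C_w\in\QQ W$ be the Kazhdan--Lusztig basis at $v=1$, normalized so that
$C_s=U_s=1+s$. Write $U_i$ for $U_{s_i}$. The structure constants of this
basis are non-negative integers. If $ws>w$, then $C_{ws}$ occurs in
$C_wU_s$. The space $\QQ W\,U_s$ is spanned by the $C_w$ with $ws<w$. For a
set $J$ of simple reflections, the sum $C_J$ of all elements of the subgroup
$W_J$ belongs to the basis.

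Let $\cN$ be the vector space whose basis consists of the sign vectors
$\alpha\in\{+,-\}^m$. Let $\phi_i$ change the $i$th sign. Define a right
action $\rho$ of $W$ on $\cN$ as follows. For $i\ge1$, the element $U_i$
sends $\alpha$ to $0$ if $\alpha_i=\alpha_{i+1}$, and to
$\alpha+\alpha\phi_i\phi_{i+1}$ otherwise. Put $\rho(U_0)=1+\phi_1$ in case
B, and $\rho(U_0)=\phi_1\rho(U_1)\phi_1$ in case D.

The chambers lying in $\cK$ are labelled by sign vectors: $\alpha_i$ is the
sign of the coordinate with the $i$th smallest absolute value. In case D the
sign $\alpha_1$ is not constant on a chamber, and we choose it so that the
number of minuses is even. These vectors span the module induced from the
sign character of $S_m$. In case D the remaining vectors span its twist by
the diagram automorphism. Therefore all entries of the matrices $\rho(C_w)$
are non-negative integers; they are the multiplicities recalled in
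Subsection 3.3.

Call $w$ \emph{active} if $\rho(C_w)\ne0$. By positivity, the other $C_w$
span a two-sided ideal $I$. The algebra $H=\QQ W/I$ has a basis formed by
the $C_w$ with active $w$. In case B we also use the action $\rho'$ of $W$
on $\cN$ with $\rho'(U_0)=0$ and $\rho'(U_i)=\rho(U_i)$ for $i\ge1$. Let
$\mathrm{Cat}_m$ be the Catalan number.

\begin{Lemma}
In case D the representation $\rho$ of $H$ is faithful. In case B we have
$\ker\rho\cap\ker\rho'\subset I$, and the kernel of $\rho$ in $H$ has
dimension at most $\mathrm{Cat}_m-1$.
\end{Lemma}

\begin{proof}
A direct check shows that $C_J\in I$ if $J$ contains two non-commuting
reflections, and in case D also if $J\supset\{s_0,s_1\}$. So an $H$-module
has no non-zero vectors fixed by such a subgroup $W_J$. The irreducible
modules of the group of type $B_m$ are labelled by pairs of partitions
$(\gamma,\delta)$, and $\cN$ is the sum of those with
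$\gamma_1,\delta_1\le1$.

By the branching rule, these are exactly the modules without vectors fixed
by the subgroup of type $D_2$. This subgroup is stable under the diagram
automorphism of $D_m$, so case D follows. In case B, the absence of vectors
fixed by the subgroups of types $A_2$ and $B_2$ means that
$\gamma_1+\delta_1\le2$ and $\gamma_1\le1$. The only such modules not in
$\rho$ are the $(\varnothing,\delta)$ with $\delta_1=2$. They occur in
$\rho'$, and the squares of their dimensions add up to $\mathrm{Cat}_m-1$.
\end{proof}

\sub{2.2}
In case B call the two points numbered $0$ \emph{auxiliary}. If a diagram is
not straight, they are joined to two other points, which we call
\emph{free}. In all other situations there are no free points. A
\emph{marking} $b$ of a diagram assigns a sign to each strand without
auxiliary ends.

A pair of sign vectors puts signs on the non-auxiliary points of the two
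rows. Let $[b]$ be the matrix whose entry is $1$ if the product of the signs
at the ends of every marked strand equals its mark, and $0$ otherwise. The
support of $[b]$ determines $b$. The \emph{plain} mark of a strand is $+$ if
it joins the two rows, and $-$ otherwise. We write $[d]$ for the matrix of
the plain marking of $d$. If $b$ has free points, write $[b]=[b]_++[b]_-$
according to the product of the signs at these points.

\begin{Lemma}
Let $h\in\QQ W$. Suppose that $\rho(h)$ has non-negative entries and is
supported in the support of $[b]$. If there are no free points, then
$\rho(h)$ is a multiple of $[b]$. Otherwise it is a linear combination of
$[b]_+$ and $[b]_-$.
\end{Lemma}

\begin{proof}
Each $\rho(U_i)$ commutes with $\sum_j(-1)^j\phi_j$. Regard $\rho(h)$ as a
function $\psi$ of $2m$ signs. Then a signed sum of $2m$ functions vanishes,
each obtained from $\psi$ by changing one argument. The two terms coming
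from the ends of a marked strand are supported where this mark, and no
other, is violated. The two terms coming from the free points are supported
where no mark is violated. So each pair of terms cancels separately. Since
$\psi\ge0$, it is invariant under changing the signs at both ends of a
marked strand, or at both free points.
\end{proof}

\sub{2.3}
For a word $\bs$ in the simple reflections let $U_\bs$ be the product of the
corresponding $U_i$. Define the diagram $d(\bs)$ by replacing $s_i$ with
$e_i$, except that in case D we replace $s_0$ with $e_1$. Every $\rho(U_i)$
has the form $[b]$. To multiply such matrices, one stacks the diagrams and
sums over the signs in the middle row. Hence in case D, and in case B when
$\bs$ does not contain $s_0$, the matrix $\rho(U_\bs)$ is $0$ or $2^r[b]$.
Here $b$ is a marking of $d(\bs)$ and $r$ is the number of loops. For these
words put $\Pi=U_\bs$.

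In case B consider the basis elements
\[
C=C_{s_0s_1s_0}=U_0U_1U_0-U_0,\qquad C'=C_{s_1s_0s_1}=U_1U_0U_1-U_1 .
\]
We have $\rho(C)=\rho(U_0)\phi_2$ and $\rho(C')=\rho(U_1)=-\rho'(C')$. In
$H$ the elements $U_1,\dots,U_{m-1}$ satisfy the Temperley--Lieb relations.
So a word in them equals a power of $2$ times a word containing $U_1$ at
most once.

Now let $\bs$ contain $s_0$. Apply the last remark between consecutive
occurrences of $U_0$, and substitute $U_0U_1U_0=U_0+C$. This writes
$U_\bs\in H$ as a positive combination of products $\Pi=uZu'$. Here $u$ and
$u'$ are words in $U_1,\dots,U_{m-1}$, and $Z$ is a product of factors
$U_0,C,U_2,\dots,U_{m-1}$ beginning with $U_0$. As $e_0e_1e_0=e_0$, each
$\rho(\Pi)$ is a multiple of $[b]$ for a marking $b$ of $d(\bs)$. The
operators $\phi_2$ sit on strands which reach the left edge of the stacked
picture. So a strand separated from that edge by a strand with an auxiliary
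end has the plain mark.

\begin{Proposition}
a) For every active $w$ we have $\rho(C_w)=[b(w)]$ for a marked diagram
$b(w)$. If $C_w$ occurs in $U_\bs$, then $b(w)$ is a marking of $d(\bs)$.

b) The map $w\mapsto b(w)$ is injective, with one exception. In case B,
every straight diagram $d\ne1$ comes from exactly two elements $w_d$ and
$w'_d$, both with the plain marking.

c) Let $d(\bs)=d$ be as in this exception. In $H$ the element $U_\bs$ is a
multiple of $C_{w_d}+C_{w'_d}$ if $\bs$ contains $s_0$, and a multiple of
$C_{w_d}$ otherwise.
\end{Proposition}

\begin{proof}
Every active $w$ occurs in some $U_\bs$, hence in one of the products $\Pi$.
By positivity, $\rho(C_w)$ is supported in the support of the corresponding
$[b]$. We first show that $\rho(C_w)=c_w[b]$ for a positive integer $c_w$.
Without free points this is Lemma 2.2.

Otherwise $\rho(C_w)=c\,[b]_++c'[b]_-$. Passing to $w^{-1}$ if necessary,
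assume that the bottom row has a free point, and let $i$ be the first one.
The points $1,\dots,i-1$ of this row are paired among themselves, with plain
marks. Choose a word $t$ in $U_1,\dots,U_{m-1}$ whose diagram closes these
strands into loops and carries the point $i$ to position $1$. Then
$\rho(\Pi t)$ is invariant under changing the first sign in the bottom row,
while $\rho'(\Pi t)=0$. By Lemma 2.1, $\Pi tU_0=2\Pi t$ in $H$. So every
active $y$ occurring in $\Pi t$, and in particular in $C_wt$, satisfies
$ys_0<y$. Thus $\rho(C_wt)$ has the same invariance, which gives $c=c'$.

In case D, part (b) now follows from Lemma 2.1. In case B, take a straight
diagram $d\ne1$. It has a word in $e_1,\dots,e_{m-1}$ which produces no
loops. Using $e_i=e_ie_{i-1}e_i$, we may assume that the word contains
$e_1$. Write the corresponding element as $uU_1u'$. The images of $uU_1u'$
and $uC'u'$ under $(\rho,\rho')$ are $([d],[d])$ and $([d],-[d])$. The
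entries of $[d]$ are $0$ and $1$. So by positivity and Lemma 2.2, each of
these two elements of $H$ is a single basis element. Call them $C_{w_d}$ and
$C_{w'_d}$.

They are distinct. Indeed, if $d$ has $j$ strands within each row, then
multiplication by suitable words on both sides turns $d$ into
$e_1e_3\cdots e_{2j-1}$. By Lemma 2.1 it turns our two elements into
multiples of $U_1U_3\cdots U_{2j-1}$ and $C'U_3\cdots U_{2j-1}$, which are
different basis elements of $H$. Thus the differences $C_{w_d}-C_{w'_d}$ are
$\mathrm{Cat}_m-1$ independent elements of the kernel of $\rho$. By Lemma
2.1 they span this kernel, and (b) follows. Part (c) is obtained by
comparing the images under $\rho$ and $\rho'$, and using Lemma 2.1 again.

It remains to prove that $c_w=1$. This is known for $1$, $w_d$ and $w'_d$.
For any other $w$, write $w=ys>y$. Then $y$ is active, and $c_y=1$ by
induction on the length. The matrix $[b(y)]\rho(U_s)$ has entries $0$ and
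$1$, except in two situations. Either it equals $2[b(y)]$, or $s$ joins the
two free points and the matrix equals $2[d]$ for a straight $d\ne1$. By (b),
in both situations $w$ would be one of the $w_d,w'_d$. So $c_w=1$.
\end{proof}

\sub{2.4}
For $q\in\RR^m$ let $q^\circ$ be the point of $Wq$ lying in $\cC$. A
\emph{folded path} is a sequence $\chi$ of points
$\chi(0)=k^\circ,\dots,\chi(N)=l^\circ$ of $\cC$ with steps in
$\{\frac12,-\frac12\}^m$. Such a step never crosses a mirror in its
interior. So folding the points of a path $p$ gives a folded path $p^\circ$.

Let $J_t$ be the set of simple reflections fixing $\chi(t)$, and put
$J_{-1}=\varnothing$. Call $\chi$ \emph{admissible} if no $C_{J_t}$ lies in
$I$. Then each $J_t$ consists of commuting reflections. Let $\bs(\chi)$ be
the word which lists the elements of $J_t\setminus J_{t-1}$ for
$t=0,\dots,N$. Every $p^\circ$ is admissible, and $d(\bs(p^\circ))=d(p)$.

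Put $\mathbf1=(1,\dots,1)$. From now on $\alpha$ and $\beta$ denote the
chambers containing $k+\delta\mathbf1$ and $l+\delta\mathbf1$ for small
$\delta>0$.

\begin{Lemma}
For an admissible $\chi$, the number of paths $p$ with $p^\circ=\chi$ equals
$\rho(U_{\bs(\chi)})_{\alpha\beta}$.
\end{Lemma}

\begin{proof}
The matrix entry counts walks from $\alpha$ to $\beta$ through chambers in
$\cK$. At a letter $s$, the wall of type $s$ of the current chamber must
meet $\cK$, and the walk either crosses it or stays. Each letter corresponds
to a maximal interval of time which $\chi$ spends on a wall. To unfold
$\chi$ starting from $k$ is to choose, for each interval, the side on which
the path leaves the wall. If the interval lasts until time $N$, the side is
prescribed by $\beta$. The unfolded path stays in $\cK$ exactly when all
these walls meet $\cK$.
\end{proof}

\section{Howe duality}

\sub{3.1}
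In this and the next subsection $z\in\CC$ is arbitrary. Let $\Lambda$ be the
Grassmann algebra on the variables $\xi_{ai}$, where $1\le a\le m$ and
$1\le i\le N$. Let $\partial_{ai}$ be the left derivations. Put
$\ff=\mathfrak{so}_{2m}$ for $O_N$ and $\ff=\mathfrak{sp}_{2m}$ for $Sp_N$.
The Lie algebra $\ff=\nn^-\oplus\gl_m\oplus\nn$ acts on $\Lambda$, commuting
with $G_N$. The matrix unit $A_{ab}\in\gl_m$ acts as
$\sum_i\xi_{ai}\partial_{bi}-\frac N2\delta_{ab}$. The subalgebras $\nn^-$
and $\nn$ act by the spans of the operators
$\sum_i\ep_i\xi_{ai}\xi_{b\bi}$ and
$\sum_i\ep_i\partial_{ai}\partial_{b\bi}$ respectively.

The positive roots are those of $\nn$ and of the $A_{ab}$ with $a<b$. The
coordinates of a weight are its values on the elements $-A_{aa}$. We label a
highest weight module by its highest weight plus the half-sum of the
positive roots of $\ff$. When the differences $q_{a+1}-q_a$ are positive
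integers, let $L_q$ be the finite-dimensional irreducible $\gl_m$-module
with the label $q$. Let $\Delta_q$ be the module induced from $L_q$ with
$\nn$ acting by zero, and $\nabla_q$ its contravariant dual. In particular,
$A_{aa}$ acts on the highest vector of $L_k$ as $\mu'_a-z\mp\frac12$.

Let $\theta$ be a projective functor \cite{BG}. Put
\[
\bM_{qq'}(\theta)=\Hom_{\gl_m}(L_{q'},\,\theta\Delta_q/\nn^-\theta\Delta_q),
\qquad
\bM^*_{qq'}(\theta)=\Hom_\ff(\Delta_{q'},\theta\nabla_q).
\]
We omit the indices when $(q,q')=(k,l)$. The dimension of either space is
the multiplicity of $\Delta_{q'}$ in a parabolic Verma flag of
$\theta\Delta_q$. Projective functors commute with contravariant duality.
Hence the two spaces are dual to each other. The map $\bM^*(\varphi)$
induced by a morphism $\varphi:\theta\to\theta'$ is dual to the map of the
spaces $\bM$ induced by the transposed morphism $\theta'\to\theta$.

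Applying $\theta''$ to a flag of $\theta'\Delta_q$ gives a filtration of
$\bM_{qq''}(\theta''\theta')$. It is natural in $\theta'$ and $\theta''$,
and its subquotients are the spaces
\begin{equation}\label{flag}
\bM_{qq'}(\theta')\ot\bM_{q'q''}(\theta'').
\end{equation}
The points $q'$ with the largest sum of coordinates give a subspace. For
$\bM^*$ there is the dual filtration.

Let $\Theta$ be the functor of tensoring by $\Lambda$. The algebra
$\cA=(\operatorname U(\ff)\ot\End\Lambda)^\ff$ acts by endomorphisms of
$\Theta$. Both $\bM(\Theta)$ and $\bM^*(\Theta)$ are identified with the
vector space
\[
\cH=\Hom_{\gl_m}(L_l,L_k\ot\Lambda).
\]
Let $A$ and $A'$ be the matrices with the $ab$ entries $A_{ab}$ and
$A_{ba}$, acting on $L_k$. The Yangian $\YN$ acts on $\cH$ by
\begin{equation}\label{T}
T_{ij}(x)=\delta_{ij}-\sum_{a,b}\bigl[(x\pm\half+A')^{-1}\bigr]_{ab}
\ot\xi_{aj}\partial_{bi},
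\end{equation}
and this module is equivalent to $V^z_\Omega$. This is the known realization
of a skew module by the Cherednik and Drinfeld functors. See \cite{A}, or
\cite[Proposition 1.3 and Section 4]{KN1} together with
\cite[Theorem 1.6]{N}; our $T_{ij}(x)$ is the series $T_{ji}(-x)$ of
\cite{KN1}. On both sides $z$ enters only by a shift of $x$. So the
equivalence can be chosen independent of $z$.

\sub{3.2}
Let $\cA^\circ\subset\cA$ be the subalgebra of invariants of the group
$O_{2m}$ or $Sp_{2m}$. In the symplectic case $\cA^\circ=\cA$.

\begin{Proposition}
The image of $\cA^\circ$ in $\End\bM^*(\Theta)\oplus\End\bM(\Theta)$
coincides with the image of $\YS$ in $\End V\oplus\End V^\sigma$.
\end{Proposition}

\begin{proof}
Write the defining $\ff$-module as $E\oplus E^*$, with the dual bases $u_a$
and $u^a$. Define $\ff$-homomorphisms
$\iota_i:\Lambda\to(E\oplus E^*)\ot\Lambda$ and
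$\pi_j:(E\oplus E^*)\ot\Lambda\to\Lambda$ by
\[
\iota_if=\sum_a(u_a\ot\partial_{ai}f+\ep_iu^a\ot\xi_{a\bi}f),\quad
\pi_j(u_a\ot f)=\xi_{aj}f,\quad \pi_j(u^a\ot f)=\ep_j\partial_{a\bj}f .
\]
Let $\Gamma\in\ff\ot\ff$ be the invariant tensor whose $\gl_m$-part is
$\sum A_{ab}\ot A_{ba}$. Let it act on the tensor product of an arbitrary
$\ff$-module with $E\oplus E^*$, and put
\[
\cS_{ij}(x)=\delta_{ij}-\pi_j\,(x+m\mp\half+\Gamma)^{-1}\iota_i .
\]
The coefficients of these series, together with the group invariants in
$\operatorname U(\ff)$, generate $\cA^\circ$. This follows from the first
fundamental theorem of invariant theory, see \cite[4.3]{KN3}. The invariants
in $\operatorname U(\ff)$ act on $\Delta_k$ and $\nabla_k$ by the same
scalars.

The $\nn^-$-coinvariants of $\Delta_k\ot(E\oplus E^*)\ot\Lambda$ are
identified with $L_k\ot(E\oplus E^*)\ot\Lambda$. To find the action of
$\Gamma$ on this space, take dual bases $e_\gamma$ of $\nn$ and $f_\gamma$
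of $\nn^-$. The $e_\gamma$ annihilate $L_k$. In the coinvariants
\[
f_\gamma v\ot e_\gamma u\ot f=-\,v\ot f_\gamma e_\gamma u\ot f
-v\ot e_\gamma u\ot f_\gamma f .
\]
The $e_\gamma$ map $E$ to $E^*$ and annihilate $E^*$. The sum
$\sum f_\gamma e_\gamma$ acts on $E$ as $m\mp1$. On
$(E\oplus E^*)\ot\Lambda$ we have $\sum_r\iota_r\pi_r=\frac N2-\Gamma$.
Hence $x+m\mp\frac12+\Gamma$ acts by a triangular block matrix. Its diagonal
blocks are $x\pm\frac12+A'$ on $E$ and $x+m\mp\frac12-A$ on $E^*$. Its block
from $E$ to $E^*$ is that of $\sum_r\iota_r\pi_r$. Inverting this matrix, we
find that $\cS_{ij}(x)$ acts on $\bM(\Theta)$ as
$\sum_rT'_{rj}(x)T_{ir}(x)$, where
\[
T'_{rj}(x)=\delta_{rj}-\ep_r\ep_j\sum_{a,b}B_{ab}\ot
\partial_{a\bj}\,\xi_{b\bar r},\qquad B=(x+m\mp\half-A)^{-1}.
\]

The relation $\sum_b[A_{bc},B_{ab}]=\delta_{ac}\tr B-mB_{ac}$ implies that
\[
B_{ab}=(1-\tr B)\bigl[(x\mp\half-A')^{-1}\bigr]_{ba}.
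\]
Here $1-\tr B$ acts on $L_k$ as a scalar series $g(x)$ with the leading term
$1$. Moving $\partial_{a\bj}$ to the right and comparing with \eqref{T}, we
get $T'_{rj}(x)=g(x)\widetilde T_{rj}(x)$.

Transposition exchanges $\xi_{ai}$ with $\partial_{ai}$ and $A_{ab}$ with
$A_{ba}$. It sends $\cS_{ij}$ to $\cS_{ji}$ and $T_{ij}$ to $T_{ji}$. So
$\cS_{ij}(x)$ acts on $\bM^*(\Theta)$ as
\[
g(x)\sum_rT_{rj}(x)\widetilde T_{ir}(x)=g(x)\,\ep_i\ep_jS_{\bj\bi}(-x),
\]
and on $\bM(\Theta)$ as the image of the same series under $\sigma$.
\end{proof}

\sub{3.3}
We recall standard facts on projective functors, see \cite{BG} and
\cite[Chapters 7--10]{H}. The integral Weyl group of $k$ and of $l$ is $W$.
Fix an interior point $\omega$ of $\cC$ congruent to $k$ modulo the weight
lattice, and let $\mathcal O_\omega$ be its block. Each chamber contains one
point of $W\omega$, and we use the chamber as a label for this point. The
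indecomposable projective endofunctors $\theta_w$ of $\mathcal O_\omega$ are
indexed by $w\in W$ and have local endomorphism rings. The functor
$\theta_w$ acts on the Grothendieck group by right multiplication by $C_w$.
Therefore
\[
\dim\bM_{\gamma\gamma'}(\theta_w)=\rho(C_w)_{\gamma\gamma'}
\]
for all chambers $\gamma,\gamma'$ in $\cK$.

Let $\cT_k$ be the translation from $\mathcal O_\omega$ to the block of $k$,
and $\cT^k$ its adjoint; similarly for $l$. The functor $\cT_k\cT^k$ is a
multiple of the identity, and $\cT^k$ preserves indecomposable projective
modules. Hence for each indecomposable projective functor $\theta$ from the
block of $k$ to that of $l$ there is a $w$ with
$\cT^l\theta\,\cT_k\cong\theta_w$. The functor $\cT_l\theta_w\cT^k$ is then
a multiple of $\theta$, and we write $\theta=\bar\theta_w$. Since
$\cT_k\Delta_\alpha=\Delta_k$ and $\cT_l\nabla_\beta=\nabla_l$, we have
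naturally
\begin{equation}\label{lift}
\bM(\theta)=\bM_{\alpha\beta}(\cT^l\theta\,\cT_k).
\end{equation}

Restrict $\Theta$ to the modules with the central character of $\Delta_k$.
The adjoint action of $\ff$ is semisimple, so $\cA$ maps onto the
endomorphism algebra of this restriction. The latter algebra is
finite-dimensional. Its irreducible modules correspond to the indecomposable
summands of $\Theta$. Let $D_w$ correspond to $\bar\theta_w$. Then
$\dim D_w$ is the multiplicity of $\bar\theta_w$ in $\Theta$. The image of
the corresponding primitive idempotent in $\bM(\Theta)$ is
$\bM(\bar\theta_w)$, and likewise for $\bM^*$. By \eqref{lift}, the
$\cA$-modules $\bM(\Theta)$ and $\bM^*(\Theta)$ have only the $D_w$ as
composition factors, with the multiplicities
\begin{equation}\label{mult}
\rho(C_w)_{\alpha\beta}.
\end{equation}

\sub{3.4}
\textit{Proof of Theorem 1.4.}
By Proposition 2.3 the numbers \eqref{mult} are $0$ or $1$. We label a
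composition factor $D_w$ by the diagram underlying $b(w)$. A diagram $d$ has
exactly one marking $b$ with $[b]_{\alpha\beta}=1$. So $d$ labels at most
one factor, or at most the two factors with $w=w_d$ and $w=w'_d$.

The weights of $\Lambda$ are the sums of $N$ vectors from
$\{\frac12,-\frac12\}^m$. Group the sequences of such steps according to
their foldings. This shows that $\cT^l\Theta\,\cT_k$ acts on the
Grothendieck group as
\[
\sum_\chi C_{J_0}\prod_{t=1}^N\frac{C_{J_t}}{|W_{J_{t-1}\cap J_t}|}\,,
\]
where $\chi$ runs over the folded paths. In $H$ this element equals
$\sum U_{\bs(\chi)}$, summed over the admissible $\chi$. For an active $w$,
the coefficient of $C_w$ in this sum is $\dim D_w$. Take the terms with
$d(\bs(\chi))=d$, and compute the $(\alpha,\beta)$ entry of their sum. By
Proposition 2.3(a) and Lemma 2.4, the dimensions of the factors labelled by
$d$ add up to $n_d$. In case B, for a straight $d\ne1$, Proposition 2.3(c)
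shows that the coefficient of $C_{w'_d}$ is $\frac12r_d$. Together with
Proposition 3.2, this proves the theorem for $Sp_N$.

For $O_N$ it remains to restrict from $\cA$ to $\cA^\circ$. The latter is
the fixed subalgebra of the element $\tau\in O_{2m}$ exchanging $u_1$ and
$u^1$. A coordinate reflection in $O_N$ acts on $\Lambda$ as
$g=\prod_a(1-2\xi_{a1}\partial_{a1})\in\cA$, and $\tau(g)=-g$. Hence
$\cA=\cA^\circ\oplus\cA^\circ g$, and Clifford theory applies. If
$D_w^\tau\cong D_w$, then $D_w$ splits over $\cA^\circ$ into two
non-equivalent irreducible modules exchanged by $g$. Otherwise it stays
irreducible. Two different $D_w$ share a constituent only if $\tau$
exchanges them.

Twisting by $\tau$ changes the source or the target central character of
$\bar\theta_w$, unless both $k$ and $l$ have a zero coordinate. In the
latter case take $\omega_1=0$. Then $D_w^\tau\cong D_{\tau w\tau}$ and
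$\rho(C_{\tau w\tau})=\phi_1\rho(C_w)\phi_1$. If the diagram of $w$ is
straight, this matrix equals $\rho(C_w)$, so that $\tau w\tau=w$ by
Proposition 2.3(b). If not, the matrix belongs to another marking of the
same diagram, so that $D_w^\tau$ is not a factor of $V$. Thus the
restriction is multiplicity free, and a factor splits exactly when its paths
are exceptional. \qed

\medskip
If $2z\notin\ZZ$, the integral Weyl group is $S_m$, and $\rho$ is replaced
by its sign character. Only $w=1$ is active, and $k$ has no zero coordinate.
The same argument shows that $V$ is irreducible, as proved in \cite{Mu}.

\section{Intertwining operators}

\sub{4.1}
Consider the elements $w\in W$ for which \eqref{mult} equals $1$. Write
$w\to y$ if some morphism $\theta_w\to\theta_y$ induces a non-zero map
between the one-dimensional spaces $\bM_{\alpha\beta}(\theta_w)$ and
$\bM_{\alpha\beta}(\theta_y)$. This relation is transitive.

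Let $D_w$ and $D_y$ be factors of $\bM(\Theta)$. Then $w\to y$ if and only
if the submodule generated by $\bM(\bar\theta_w)$ has the factor $D_y$.
Indeed, the second condition means that a morphism
$\bar\theta_w\to\bar\theta_y$ induces a non-zero map on $\bM$. It implies
the first by \eqref{lift}. Conversely, if $\varphi$ is non-zero on
$\bM_{\alpha\beta}$, then $\cT_l\varphi\,\cT^k$ is non-zero on a subquotient
of $\bM$ of the form \eqref{flag}. For $\bM^*(\Theta)$ all arrows are
reversed.

Now replace every label $q$ by $q+u\mathbf1$, and work over $\CC[[u]]$. This
corresponds to replacing $z$ by $z+u$. Projective functors and their
morphisms are defined on all modules on which the centre acts locally
finitely. So they act on the deformed modules modulo each power of $u$, and
hence in the limit. The spaces $\bM_{qq'}(\theta)$ and $\bM^*_{qq'}(\theta)$
become free $\CC[[u]]$-modules.

Over $\CC((u))$ no root of $\nn$ is integral. Hence $\Delta_q=\nabla_q$ is
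irreducible and $\theta\Delta_q$ is semisimple. Both spaces become the
multiplicity space of $\Delta_{q'}$ in $\theta\Delta_q$. This gives an
isomorphism over $\CC((u))$, natural in $\theta$,
\[
K(\theta):\bM_{qq'}(\theta)\longrightarrow\bM^*_{qq'}(\theta).
\]
Let $\nu(\theta)_{qq'}$ be the order at $u=0$ of its determinant, computed
in bases over $\CC[[u]]$. Put $\nu_w=\nu(\theta_w)_{\alpha\beta}$.

\begin{Lemma}
a) If $w\to y$ and $w\ne y$, then $\nu_w<\nu_y$.

b) In case B we have $\nu_{w_d}=\nu_{w'_d}$.

c) The difference $\nu(\bar\theta_w)_{kl}-\nu_w$ does not depend on $w$.
\end{Lemma}

\begin{proof}
Let $\varphi$ give the arrow $w\to y$. We have
$K(\theta_y)\bM(\varphi)=\bM^*(\varphi)K(\theta_w)$, and $\bM(\varphi)$ is a
unit. So $\nu_y\ge\nu_w$. In the case of equality $\bM^*(\varphi)$ is a unit
too, and $y\to w$. Then a composite $\theta_w\to\theta_y\to\theta_w$ acts
invertibly on a non-zero space, so it is not in the radical. Hence $w=y$,
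which proves (a).

Over $\CC((u))$ the filtration \eqref{flag} and its dual split canonically.
The map $K(\theta''\theta')$ becomes the direct sum of the maps
$K(\theta')\ot K(\theta'')$. Taking determinants, we get the matrix identity
\[
\nu(\theta''\theta')=\nu(\theta')\cdot\dim\bM(\theta'')
+\dim\bM(\theta')\cdot\nu(\theta'').
\]
Applied to $\cT^l\bar\theta_w\cT_k$, it gives (c). In case B it shows that
the linear extension of $C_w\mapsto\nu(\theta_w)$ to $\QQ W$ satisfies
$\nu(hh')=\nu(h)\rho(h')+\rho(h)\nu(h')$. So $\nu$ vanishes on
$(\ker\rho)^2$. As $\QQ W$ is semisimple, $(\ker\rho)^2=\ker\rho$. This
ideal contains $C_{w_d}-C_{w'_d}$, and (b) follows.
\end{proof}

By (b), the number $\nu_w$ depends only on the diagram $d$ of $w$. We denote
it by $\nu(d)$.

\sub{4.2}
Call the data \emph{simple} in case D, and also in case B if $N=2$ or if $k$
or $l$ has a zero coordinate. For simple data, each diagram $d(p)$ labels a
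single factor $D_{w(p)}$ of the $\cA$-module $\bM(\Theta)$. Indeed, in case
B a zero coordinate of $k$ or $l$ prevents $d(p)$ from being straight. If
there is none and $N=2$, then no path has a contact of type $0$.

\begin{Proposition}
Let $p$ and $p'$ be paths with $p\ge p'$ coordinatewise.

a) Either $d(p)=d(p')$ or $\nu(d(p))<\nu(d(p'))$.

b) If the data are simple, then $w(p)\to w(p')$.
\end{Proposition}

\begin{proof}
Consider a curve in $\cK$ from the chamber $\alpha$ to $\beta$, which
crosses mirrors transversally and one at a time. The types of the walls
crossed form a word $\bs$. Let $\theta_\bs$ be the corresponding composite
of the functors $\theta_s$. The curve itself is a walk counted by
$\rho(U_\bs)_{\alpha\beta}$, so $\bM_{\alpha\beta}(\theta_\bs)\ne0$.

Attach such a curve to $p$ as follows. For a small $\delta>0$ follow the
broken line through the points $p(t)+\delta\mathbf1$. At each vertex make an
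excursion to $p(t)-\delta\mathbf1$ and back. Then smooth the curve and
perturb it slightly. It crosses mirrors only near the vertices. Near $p(t)$
it crosses exactly the mirrors through $p(t)$, and the reflections in these
mirrors commute. So its word has the diagram $d(p)$. Do the same for $p'$,
with the same parametrization. After a further small shift, the first curve
is strictly above the second in every coordinate.

Along the linear homotopy from the first curve to the second, all
coordinates strictly decrease. This property survives a small perturbation
which makes the homotopy generic. The mirrors meeting $\cK$ have equations
$q_a+q_b=0$ or $q_a=0$, and their left sides strictly decrease. Two mirrors
meeting inside $\cK$ are orthogonal. So the word changes only by the
following moves:
\begin{enumerate}
\item two adjacent commuting letters are exchanged;
\item a subword $ss$ appears where the curve was on the positive side of a
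wall;
\item a subword $ss$ disappears, leaving the curve on the negative side of a
wall.
\end{enumerate}

We claim that each move gives a morphism $\theta_\bs\to\theta_{\bs'}$ which
is non-zero on $\bM_{\alpha\beta}$. For the first move there is an
isomorphism. For the other two we may replace $ss$ by $s$, because
$\theta_s\theta_s\cong\theta_s\oplus\theta_s$. Let $\gamma$ and $\gamma'$ be
the chambers on the positive and the negative side of the wall. There is an
exact sequence
\[
0\to\Delta_\gamma\to\theta_s\Delta_\gamma\cong\theta_s\Delta_{\gamma'}
\to\Delta_{\gamma'}\to0 ,
\]
whose maps are given by the adjunction morphisms $\mathrm{Id}\to\theta_s$
and $\theta_s\to\mathrm{Id}$. Insert the first morphism for move 2, and the
second for move 3. Filter both spaces as in \eqref{flag}, at the place just
before the insertion. For move 2 the map is injective on the subquotient
indexed by $\gamma$, and the source of this map is non-zero since the curve
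passes through $\gamma$. For move 3 it is surjective on the subquotient
indexed by $\gamma'$, and the target is non-zero for the same reason. This
proves the claim.

By Proposition 2.3(a), each move thus gives an arrow $w\to y$, where $w$ and
$y$ have the diagrams $d(\bs)$ and $d(\bs')$. Lemma 4.1 now yields (a).

Let the data be simple. In case D, each diagram determines its element $w$.
The same holds in case B if $k$ or $l$ has a zero coordinate. Indeed, all
the curves then cross a wall of type $s_0$ near the same end, so their
diagrams are not straight. In the remaining case $N=2$, every coordinate of
$p$ and $p'$ keeps one and the same sign. So no word contains $s_0$, and by
Proposition 2.3(c) no element $w'_d$ occurs. In all these cases the arrows
can be composed, which gives (b).
\end{proof}

\sub{4.3}
The following statement holds for all data.

\begin{Proposition}
The $\cA$-module $\bM(\Theta)$ is generated by the spaces
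$\bM(\bar\theta_w)$ such that $w$ has the diagram $d(\pmax)$. In case B, if
$\pmax$ has no contact of type $0$, the elements $w'_d$ are not needed. The
module $\bM^*(\Theta)$ is generated by the spaces $\bM^*(\bar\theta_w)$ such
that $w$ has the diagram $d(\pmin)$.
\end{Proposition}

\begin{proof}
For simple data this follows from Proposition 4.2(b). So let $G_N=Sp_N$, and
reduce to $N=2$. Write $\Lambda=\Lambda_1\ot\dots\ot\Lambda_{N/2}$, where
$\Lambda_j$ is generated by the $\xi_{ai}$ with $i=2j-1,2j$. Accordingly
$\Theta=\Theta_{N/2}\cdots\Theta_1$. Grade $\cH$ by giving these variables
the degree $j$. Let $\cH^{\mathrm{top}}$ be the component of the largest
degree. The Yangian acts on $\bM(\Theta)=V^\sigma$ irreducibly, and its
generators are homogeneous operators.

The generators which do not raise the degree correspond to a block
triangular subalgebra $\mathfrak q\subset\gl_N$ with blocks of size two.
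They preserve $\cH^{\mathrm{top}}$. The graded algebras of $\YN$ and $\YS$
are the enveloping algebras of $\gl_N[x]$ and of the twisted current
subalgebra \cite[Chapters 1 and 2]{M2}. The involution defining this
subalgebra exchanges the strictly upper and the strictly lower block
triangular matrices. So $\gl_N[x]$ is the sum of the twisted current algebra
and $\mathfrak q[x]$, as in the Iwasawa decomposition. By the
Poincar\'e--Birkhoff--Witt theorem,
\[
\bM(\Theta)=\YN\cdot\cH^{\mathrm{top}}=\YS\cdot\cH^{\mathrm{top}} .
\]

The degree of the part of $\cH$ corresponding to a path $p$ is, up to a
constant, the sum of all coordinates of the points $p(2j)$. Therefore, with
$q_j=\pmax(2j)$,
\[
\cH^{\mathrm{top}}=\bigotimes_j\bM_{q_{j-1}q_j}(\Theta_j).
\]
This is the bottom step of the iterated filtration \eqref{flag}. By
naturality, the endomorphisms of $\Theta_j$ preserve it and act on its $j$th
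factor. That factor is the module for the simple data with $N=2$ and the end
points $q_{j-1},q_j$. Its maximal path is the corresponding piece of
$\pmax$. So the factor is generated by $\bM_{q_{j-1}q_j}(\theta^{(j)})$,
where $\theta^{(j)}$ is a summand of $\Theta_j$ whose element of $W$ occurs
in the word of this piece.

Thus $\bM(\Theta)$ is generated by
$\bM(\theta^{(N/2)}\cdots\theta^{(1)})$. For each summand $\bar\theta_w$ of
this composite, $C_w$ occurs in the product of the $U_\bs$ over the words of
all pieces. The concatenated word has the diagram $d(\pmax)$, and contains
$s_0$ only if $\pmax$ has a contact of type $0$. Proposition 2.3 gives the
first two statements. For $\bM^*(\Theta)=V$, use the component of the
smallest degree, the dual filtration and the reversed arrows.
\end{proof}

\sub{4.4}
\textit{Proof of Theorem 1.5 and Corollary 1.5.}
If $2z\notin\ZZ$, then $V$ is irreducible and $W^z_\Omega\ne0$, so there is
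nothing to prove. Let $2z\in\ZZ$.

Twist \cite[Proposition 4.2]{N} by $\sigma$, which reverses the
comultiplication. We find that $E_\Omega$ maps the source of \eqref{int}
onto $V^\sigma$, as a homomorphism of $\YN$-modules. Hence
$\Phi(z+u)=K'E_\Omega$, where $K'$ is a non-zero intertwiner of
$\YS$-modules $V^\sigma\to V$ over $\CC((u))$. By Proposition 3.2, the map
$K(\Theta)$ is another one. Over $\CC((u))$ both modules are absolutely
irreducible, because they are irreducible for some value of $z$. So $K'$ and
$K(\Theta)$ are proportional. Thus $W^z_\Omega$ is the image of the leading
coefficient of $K(\Theta)$, which is a homomorphism of $\cA$-modules
$\bM(\Theta)\to\bM^*(\Theta)$.

Decompose $\Theta$ into indecomposable functors. Then $K(\Theta)$ becomes
diagonal. By Lemma 4.1(c), its order on $\bM(\bar\theta_w)$ is $\nu_w$ plus
a constant. So the composition factors of $W^z_\Omega$ are exactly the
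factors $D_w$ of $V$ with the least $\nu_w$. By Proposition 4.2(a), they are
the factors labelled by $d(\pmax)$. By Lemma 4.1 there are no arrows between
different ones. Hence $W^z_\Omega$ is their direct sum, and it is a quotient
of $\bM(\Theta)$.

By Proposition 4.3, the head of $\bM(\Theta)$ has no other factors. By
duality, neither has the socle of $V=\bM^*(\Theta)$. So this socle is
$W^z_\Omega$. Likewise, $V$ is generated by the factors labelled by
$d(\pmin)$, and there are no arrows between different ones. So they form the
head. For $O_N$ we have $\cA=\cA^\circ\oplus\cA^\circ g$ with $g^2=1$, so
the socle and the head over $\cA^\circ$ are the same as over $\cA$. This
proves (a) and (b).

If $\pmax$ is exceptional, then $d(\pmax)$ labels two factors by Theorem
1.4. Suppose that it is not. In case D no path with the same diagram is then
exceptional. In case B, Proposition 4.3 shows that the head of $\bM(\Theta)$
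is irreducible. In both cases $W^z_\Omega$ is irreducible. For $O_N$ the
module $W^z_\Omega$ is always a single $D_w$, and $\cA$ is generated by
$\cA^\circ$ and $g\in O_N$. This proves (c).

Finally, if $d(\pmax)=d(\pmin)$, then all paths have this diagram by
Proposition 4.2(a), so that $V=W^z_\Omega$. Otherwise $V$ has at least two
composition factors. Corollary 1.5 now follows from (c). \qed

\end{document}
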